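\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ch}{\hat{c}}
\newcommand{\ct}{\tilde{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Point vortices with prescribed braid type]{Periodic Solutions of the Planar $N$-Vortex Problem with prescribed braid type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
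Every pure braid type on $N\ge4$ strands is realized by infinitely many periodic solutions of the planar $N$-vortex problem with circulations $(-1,1,\dots,1)$. For $N=3$ no choice of circulations has this property. Our solutions consist of a tight dipole which runs around a regular polygon of vortices and is scattered at each vertex. The main points are to close up such orbits and to show that the scatterings generate all braid types without the use of inverses.
\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

A periodic motion of $N$ distinct points of the plane draws a braid in space-time, and one may ask which braids a given law of motion can draw. For the $N$-body problem this question goes back to Moore \cite{Mo93}. Montgomery \cite{Mo98} treated strong force potentials by minimizing the action. The Newtonian case is one of the four questions of \cite{Mo25}; in \cite[Question 1.1]{KKS} it is put in the form: is every pure braid type realized by a periodic solution? For three nearly equal masses, Moeckel and Montgomery \cite{MM15} realized all reduced classes by relative periodic solutions.

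For point vortices the same question has a direct physical meaning. The braid determines the isotopy class of the map which advects the fluid over one period, and a pseudo-Anosov braid forces this map to be chaotic. Boyland, Stremler and Aref \cite{BSA} computed the braids of three vortices with zero total circulation. They found pseudo-Anosov braids in periodic arrays and lattices, but none in the plane. Smith \cite{Sm12} studied numerically which braid types are allowed for three and four identical vortices, and found pseudo-Anosov ones for four.

On the rigorous side, periodic solutions have been obtained by bifurcation from relative equilibria, by superposition of clusters and by variational methods, see \cite{BD16}, \cite{CDG}, \cite{Ge18}, \cite{Wa19} and their references. Horseshoes are known for certain systems of four vortices \cite{Zi80}, \cite{KC89}. None of these constructions allows one to prescribe an arbitrary braid. As far as we know, for no $N\ge4$ was it known whether there are circulations for which all pure braid types occur. In this paper we answer this question for every $N$.

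The positions $z_0,\dots,z_{N-1}\in\cc$ of $N$ vortices with circulations $2\pi\Gamma_j\neq0$ satisfy
\begin{equation}\label{vortex}
\dot z_j=i\sum_{k\ne j}\frac{\Gamma_k}{\bar z_j-\bar z_k}.
\end{equation}
All solutions below are free of collision. Let $B_N$ be the braid group, with standard generators $\sigma_1,\dots,\sigma_{N-1}$, and let $\Delta^2$ be the counterclockwise full twist. As in \cite{KKS}, a \textbf{braid type} is a conjugacy class of $B_N/\langle\Delta^2\rangle$.

\begin{dfi}
A solution of \eqref{vortex} is \textbf{$T$-periodic up to relabeling} if $z_j(t+T)=z_{\pi(j)}(t)$ for all $t$ and $j$, where $\pi$ is a permutation with $\Gamma_{\pi(j)}=\Gamma_j$. It \textbf{realizes} the type of the braid which it draws for $0\le t\le T$.
\end{dfi}

No rotating frame is involved. If the braid is pure, the solution is $T$-periodic in the usual sense. Our main result is the following.

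\begin{thm}\label{thm 1}
Let $N\ge4$ and $(\Gamma_0,\dots,\Gamma_{N-1})=(-1,1,\dots,1)$. A braid type on $N$ strands is realized if and only if its permutation has a fixed point. In that case it is realized by infinitely many solutions, no two of which are related by a similarity of the plane and a change of time. In particular, every pure braid type is realized by a periodic solution of \eqref{vortex}.
\end{thm}

The restriction on $N$ cannot be removed. The next statement is elementary; for zero total circulation compare \cite{BSA}.

\begin{thm}\label{thm 2}
Let $N=3$, with arbitrary circulations. Every pure braid type realized by a solution of \eqref{vortex} is the type of $\sigma_1^{2k}$ for some $k\in\zz$. The type of $\sigma_1^2\sigma_2^{-2}$ is never realized.
\end{thm}

For $N=2$ the only pure type is the trivial one, which is realized by two identical vortices. Adding a strand to a given braid in Theorem \ref{thm 1}, we also reach arbitrary permutations.

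\begin{cor}
For $N\ge2$, there are circulations for which every pure braid type on $N$ strands is realized if and only if $N\ne3$. Moreover, every braid type on $n\ge3$ strands, pure or not, is drawn by $n$ identical vortices in the presence of one opposite vortex.
\end{cor}

\begin{rem}
We do not prescribe the power of $\Delta^2$ in the braid, and we make no claim about systems in which all the vortices are identical.
\end{rem}

The action of \eqref{vortex} is strongly indefinite, so one cannot minimize it in a braid class. We use instead orbits which stay close to collisions. The negative vortex and one positive vortex form a tight, hence fast, dipole. It runs clockwise around a regular polygon formed by the other $N-2$ vortices, which turns once during the whole period. After a blow-up, each passage by a vertex becomes a scattering orbit of three vortices.

Shadowing chains of collisions is a familiar idea in celestial mechanics, where it gives the second species solutions of Poincar\'e, see Bolotin and MacKay \cite{BM00} and Bolotin and Negrini \cite{BN13}. Chaotic scattering of vortex pairs was studied by Eckhardt and Aref \cite{EA88}. Two points need care here. The vertices are displaced by each scattering, so their motion has to be closed up as well. Also, a scattering cannot be run backwards, so a priori we only obtain a semigroup of braids. One of its elements turns out to have finite order modulo $\Delta^2$, and from this we deduce that it is the whole group.

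We now state what we need about three vortices $z_0,z_a,z_b$ with $\Gamma=(-1,1,1)$. Set
$$p=z_a-z_0,\qquad q=z_b-z_0,\qquad d=q-p,\qquad p\bar q=J+iA.$$
Thus $A>0$ when $z_0$ lies to the right of the directed line from $z_a$ to $z_b$. Equation \eqref{vortex} becomes
\begin{equation}\label{three}
\dot p=\frac{i\bar p}{\bar q(\bar p-\bar q)},\qquad \dot q=\frac{i\bar q}{\bar p(\bar q-\bar p)},
\end{equation}
and $J$ and $|p||q|/|d|$ are first integrals. Let
$$\cJ_-=(-\infty,-4),\qquad \cJ_0=(-4,\tfrac12),\qquad \cJ_+=(\tfrac12,\infty).$$

\begin{thm}\label{thm 3}
For $J\in\cJ_-\cup\cJ_0\cup\cJ_+$ there is a solution $(P_J(s),Q_J(s))$, $s\in\rr$, of \eqref{three} with integrals $J$ and $1$, depending continuously on $J$, with the following properties.
\begin{enumerate}
\item Let $(u,v)=(Q_J,P_J)$ if $J\in\cJ_0$ and $s>0$, and $(u,v)=(P_J,Q_J)$ otherwise. There are unit complex numbers $e^\pm(J)$ such that, locally uniformly in $J$,
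$$u(s)\to ie^\pm(J),\qquad v(s)/s\to-e^\pm(J)\qquad\text{as } s\to\pm\infty.$$
\item If $J\in\cJ_0$, then $A>0$ at all times. If $J\in\cJ_\pm$, then $A$ has exactly one zero, and $\dot A<0$ there. At that moment the middle vortex is $z_a$ for $J\in\cJ_+$, and $z_0$ for $J\in\cJ_-$.
\item The total increment $\Theta(J)$ of $\arg d$ is finite and continuous in $J$. It tends to $+\infty$ as $J\to\frac12$ and to $-\infty$ as $J\to-4$, from either side.
\end{enumerate}
\end{thm}

In words, a dipole arrives with velocity $e^-$ and a dipole leaves with velocity $e^+$. The negative vortex exchanges its partner exactly when $J\in\cJ_0$. This picture is classical; it is due to Gr\"obli \cite{Gr77} and Aref \cite{Ar79}, see also \cite{AGO} and \cite{GS26}. A proof of the form stated here is given in the last section.

\section{Asymptotic analysis}\label{sec asym}

In Sections \ref{sec asym}--\ref{sec thm 1} we assume $N\ge4$ and $\Gamma=(-1,1,\dots,1)$, and we put $n=N-1$, $m=N-2$. By a similarity we mean a map $z\mapsto az+b$, $a\in\cc\setminus\{0\}$. It takes solutions to solutions, once time is multiplied by $|a|^2$. The center of vorticity $z_*=\frac1m\sum\Gamma_jz_j$ and $I=\sum\Gamma_j|z_j-z_*|^2$ are first integrals. By conservation of energy, so is
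$$H=I^{n(n-3)/4}\,\frac{\prod_{j=1}^n|z_j-z_0|}{\prod_{1\le j<k\le n}|z_j-z_k|}$$
on the set $I>0$. The exponent makes $H$ invariant under similarities.

Vertices are indexed by $j\in\zz/m$. Let $\om=e^{-2\pi i/m}$ and let $\ch=(\om^j)_j\in\cc^m$ be the regular polygon, numbered clockwise. Its side is $\ell_*=2\sin(\pi/m)$; for $m=2$ it is a segment traversed twice. For $c$ near $\ch$ set
$$\ell_j=|c_{j+1}-c_j|,\quad e_j=\frac{c_{j+1}-c_j}{\ell_j},\quad L=\sum_j\ell_j,\quad W=\sum_{j<k}\log|c_j-c_k|.$$
Let $\theta_j$ be the argument of $e_j/e_{j-1}$ which is near $-2\pi/m$. We regard gradients as vectors of $\cc^m$, with standard basis $\mathbf b_j$. Then $m$ unit vortices move by $\dot c=i\nabla W$, and $\nabla\ell_j=e_j(\mathbf b_{j+1}-\mathbf b_j)$.

Let $Y\subset\cc^m$ be the Hermitian orthogonal complement of $\ch$ and $\mathbf 1=(1,\dots,1)$. Each $c$ near $\ch$ can be written uniquely as $c=a(\ch+\xi)+b\mathbf 1$ with $\xi\in Y$, and we put
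$$\Pi(c)=(\xi,\arg a)\in Y\times\rr.$$
Fix $\dl_0>0$ so small that $|\xi|\le\dl_0$ and $c=\ch+\xi$ imply $|c_j-\ch_j|\le\ell_*/100$ and $|\theta_j+2\pi/m|\le1/16$ for all $j$.

Define $\vartheta=\Theta$ on $\cJ_0$ and $\vartheta=\Theta+\pi$ on $\cJ_\pm$. By Theorem \ref{thm 3}(1), $d/|d|$ tends to $e^-$ as $s\to-\infty$. As $s\to+\infty$ it tends to $e^+$ on $\cJ_0$ and to $-e^+$ on $\cJ_\pm$. Hence $e^+=e^{i\vartheta}e^-$.

\begin{dfi}\label{letter}
A \textbf{letter} is a pair $(\iota,l)\in\{0,+,-\}\times\zz$, together with a compact interval in $\cJ_\iota$ on which the function $\vartheta-2\pi l+2\pi/m$ takes values in $[-\frac14,\frac14]$, and equals $\frac14$ at one end and $-\frac14$ at the other.
\end{dfi}

By Theorem \ref{thm 3}(3) and continuity, there are letters $(0,l)$ for every $l\in\zz$, and letters $(+,l)$ and $(-,-l)$ for all large $l$. We fix an arbitrary finite set of letters.

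The \textbf{data} of a scattering are a vertex $j$, one of these letters, a number $J$ in its interval, an angle $|\al^-|\le1/16$, and $\xi\in Y$ with $|\xi|\le\dl_0$. Put $c=\ch+\xi$ and
$$\al^+=\al^-+\vartheta(J)-2\pi l-\theta_j.$$
Then $|\al^+|\le3/8$. Moreover,
\begin{equation}\label{ends}
\al^+\ge\tfrac18\ \text{ at one end of the interval of $J$},\qquad \al^+\le-\tfrac18\ \text{ at the other}.
\end{equation}
Define $\psi$ by $e^{i\psi}e^-(J)=e^{i\al^-}e_{j-1}$, so that $e^{i\psi}e^+(J)=e^{i\al^+}e_j$. At $t=0$ we place a positive vortex at each $c_k$, $k\ne j$, and three \emph{active} vortices at
$$z_0=c_j-p-q,\quad z_a=c_j-q,\quad z_b=c_j-p,\qquad (p,q)=\ep e^{i\psi}(P_J(0),Q_J(0)).$$
For this configuration $H/\ep$ extends to $\ep=0$ as a smooth function of $\ep$, $c$ and $(p,q)/\ep$. Its value at $\ep=0$ is $1/E(c)$, where $E(c)=e^{W(c)}|c|^{-n(n-3)/2}$. So for small $h>0$ the equation $H=h$ determines
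\begin{equation}\label{eps}
\ep=hE(c)(1+O(h))
\end{equation}
as a continuous function of $h$ and the data.

\begin{dfi}
A configuration is \textbf{on side $j$} if it consists of $m$ positive vortices $\ct$ near $\ch$, the negative vortex $z_0$, and one more positive vortex $z'$, with
$$\frac{z_0-\ct_j}{\ct_{j+1}-\ct_j}=\frac12+iy,\qquad \frac{z'-z_0}{\ct_{j+1}-\ct_j}=i\varrho e^{i\varphi}$$
for some real $y$, $\varphi$ and some small $\varrho>0$.
\end{dfi}

Such a configuration is determined up to similarity by $y,\varphi,\varrho$ and the $Y$-component of $\Pi(\ct)$. Let $D_j$ be the open disc with center $\ch_j$ and radius $4\ell_*/5$.

\begin{prop}\label{piece}
For small $h$, the solution with the above initial condition reaches side $j$ at a positive time and side $j-1$ at a negative time. These two configurations, marked by $+$ and $-$, depend continuously on $h$ and the data. As $h\to0$ the following holds uniformly in the data.
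\begin{enumerate}
\item $y^\pm=\pm\frac12\tan\al^\pm+o(1)$, $\varphi^\pm=\al^\pm+o(1)$ and $\varrho^\pm=O(h)$.
\item The vertices are at
\begin{align*}
\ct^{\,+}&=c+i\ep\Big[\frac{\ell_j\nabla W(c)}{2\cos\al^+}-e^{i\al^+}e_j\mathbf b_j+o(1)\Big],\\
\ct^{\,-}&=c-i\ep\Big[\frac{\ell_{j-1}\nabla W(c)}{2\cos\al^-}+e^{i\al^-}e_{j-1}\mathbf b_j+o(1)\Big].
\end{align*}
\item Between the two times the active vortices stay in $D_j$, and the others move by $O(h)$. The active triple behaves as in Theorem \ref{thm 3}(2), and $\arg d$ increases by $\Theta(J)+o(1)$.
\end{enumerate}
\end{prop}

We call the orbit between these two times a \textbf{piece}.

\begin{proof}
We treat $t\ge0$, and put $e=e^{i\al^+}e_j$. For $t\le0$ the argument is the same with $e=e^{i\al^-}e_{j-1}$.

Let $c_j(t)=z_a+z_b-z_0$ and let $c_k(t)$, $k\ne j$, be the other vortices, so that $c(0)=c$. Blow up by
$$p=\ep P,\qquad q=\ep Q,\qquad t=\ep^2s,\qquad 0\le s\le\frac{2\ell_*}{3\ep}.$$
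Suppose for the moment that the active vortices are in $D_j$ and that $|c_k(t)-\ch_k|\le\ell_*/10$ for all $k$. Then the interactions between active and other vortices are uniformly Lipschitz, and
\begin{equation}\label{blow}
\frac{dP}{ds}=\frac{i\bar P}{\bar Q(\bar P-\bar Q)}+O(\ep^2|P|),\qquad
\frac{dQ}{ds}=\frac{i\bar Q}{\bar P(\bar Q-\bar P)}+O(\ep^2|Q|).
\end{equation}
One active positive vortex is at distance $\ep\min(|P|,|Q|)$ from $z_0$, and the other is at the same distance from $c_j(t)$. Therefore
\begin{equation}\label{slow}
\frac{d}{dt}c(t)=i\nabla W(c(t))+O\big(\ep\min(|P|,|Q|)\big).
\end{equation}

By \eqref{blow}, $(P,Q)$ converges in $C^1$ to $e^{i\psi}(P_J,Q_J)$ on bounded intervals of $s$, uniformly in the data. Rename $P,Q$ as $u,v$ according to Theorem \ref{thm 3}(1). Given a small $\eta>0$, for all large $s_0$ and then all small $h$ we have
$$|u(s_0)-ie|\le\eta,\qquad |v(s_0)+s_0e|\le\eta s_0.$$
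For $s\ge s_0$, as long as $\frac12\le|u|\le2$ and $s/2\le|v|\le2s$, \eqref{blow} gives
$$\Big|\frac{du}{ds}\Big|\le C(s^{-2}+\ep^2),\qquad \Big|\frac{dv}{ds}-\frac{i}{\bar u}\Big|\le C(s^{-1}+\ep).$$
Integrating, with $s_0$ large and $h$ small compared with $\eta$, we obtain
\begin{equation}\label{flight}
u=ie+O(\eta),\qquad \frac{dv}{ds}=-e+O(\eta),\qquad v=-s\,(e+O(\eta)).
\end{equation}
Since $t=O(\ep)$, \eqref{slow} gives
\begin{equation}\label{drift}
c(t)=c+i\ep^2s\,\nabla W(c)+O(\ep^2).
\end{equation}
As $z_0=c_j(t)-\ep(u+v)$, these estimates strictly improve all the provisional bounds. Hence they hold on the whole interval of $s$.

The dipole is $(z_0,z_0+\ep u)$. The vortex left behind is at $\ct_j=c_j(t)-\ep u$, so $z_0-\ct_j=-\ep v$. The function
$$\re\frac{z_0-\ct_j}{\ct_{j+1}-\ct_j}$$
is $O(\ep)$ on $[0,s_0]$. Afterwards its $s$-derivative is $\ep(\ell_j^{-1}\cos\al^++O(\eta))>0$. So it takes the value $\frac12$ exactly once, transversally, at
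$$\ep s=\frac{\ell_j}{2\cos\al^+}+O(\eta)<\frac{2\ell_*}{3}.$$
This gives the continuity. Since $\eta$ is arbitrary, (1) and (2) follow from \eqref{flight} and \eqref{drift}. For $s\ge s_0$ we have $u\bar v=-is(1+O(\eta))$, so the triple is not collinear, and $\arg d$ varies by $O(\eta)$. Together with the $C^1$ convergence on $[-s_0,s_0]$, this proves (3).
\end{proof}

By (2), a flight along side $j$ with $\al^\pm=0$ displaces the vertices by about $i\ep(\ell_j\nabla W+\nabla\ell_j)$. In view of \eqref{eps}, we define
$$w_j(\xi)=D\Pi(c)\big[iE(c)(\ell_j\nabla W+\nabla\ell_j)\big]\in Y\times\rr,\qquad c=\ch+\xi.$$
Components in $Y\times\rr$ will be marked by the superscripts $Y$ and $\rr$. The next lemma says that the resulting motion of the polygon has no resonance with its own rotation. The computation is modelled on the classical one for a ring of vortices \cite{Ha31}.

\begin{lm}\label{ring}
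There are $\Omega>0$ and a real linear map $\cA:Y\to Y$ such that $e^{2\pi\cA}-1$ is invertible and
$$\sum_{j\in\zz/m}w_j(\xi)=\Omega\,\big(\cA\xi+O(|\xi|^2),\ 1+O(|\xi|)\big).$$
\end{lm}

\begin{proof}
The sum is $EL\,D\Pi[i\nabla F]$ with $F=W+\log L$. By symmetry and homogeneity,
$$\nabla F(\ch)=\lambda\ch,\qquad \lambda=\frac{m-1}{2}+\frac1m.$$
Let $\Omega=\lambda E(\ch)L(\ch)$. For $m=2$ we have $Y=0$ and we are done, so let $m\ge3$. Denote by $\cH$ the derivative of $\nabla F$ at $\ch$.

The space $Y$ is spanned by $\chi_k=(\om^{j(k+1)})_j$, $1\le k\le m-2$. Write $S_k=\sin(k\pi/m)$, $C_k=\cos(k\pi/m)$ and $\tau_k=S_k/S_1$. We claim that, for $z\in\cc$,
\begin{equation}\label{hess}
\cH(z\chi_k)=\frac{\tau_{k+1}^2}{2m}\,z\chi_k+\Big(\frac{(k-1)(m-k-1)}{2}+\frac{\tau_{k-1}\tau_{k+1}}{2m}\Big)\bar z\,\chi_{m-k}.
\end{equation}
Indeed, the variation of $(\nabla W)_j=\sum_{l\ne j}(\bar c_j-\bar c_l)^{-1}$ is
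$$-\bar z\,\om^{j(1-k)}\sum_{x^m=1,\ x\ne1}\frac{1-x^{k+1}}{(1-x)^2}=\frac{(k-1)(m-k-1)}{2}\,\bar z\,\om^{j(1-k)}.$$
Here we used $\sum_x\frac1{1-x}=\frac{m-1}2$ and $\sum_x\frac{x^r}{1-x}=r-\frac{m+1}2$ for $1\le r\le m$. Next, $(\nabla L)_j=e_{j-1}-e_j$. The variation of $e_j$ is $(f+\om^{2j+1}\bar f)/(2\ell_*)$, where $f=z\om^{j(k+1)}(\om^{k+1}-1)$ is that of $c_{j+1}-c_j$. So the variation of $\nabla L$ is
$$\frac{2}{\ell_*}\big(S_{k+1}^2\,z\chi_k+S_{k-1}S_{k+1}\,\bar z\chi_{m-k}\big).$$
The variation of $L$ vanishes on $Y$, and dividing by $L=m\ell_*$ gives \eqref{hess}.

In particular $\cH$ preserves $Y$. From the definition of $\Pi$ we get the stated expansion, with $\lambda\cA=i(\cH-\lambda)|_Y$. It is enough to show that every purely imaginary eigenvalue $i\nu$ of $\lambda\cA$ satisfies $0<|\nu|<\lambda$.

On $\cc\chi_1$ we have $|\nu|=\lambda-2C_1^2/m\in(0,\lambda)$. Now let $2\le k\le m/2$. On $\cc\chi_k+\cc\chi_{m-k}$ use as coordinates the coefficient of $\chi_k$ and the conjugate of the coefficient of $\chi_{m-k}$. By \eqref{hess}, the eigenvalues are $i(\beta\pm\sqrt{\mu_+\mu_-})$ and their conjugates, where
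$$\beta=\frac{C_1S_kC_k}{mS_1},\qquad \mu_+=\frac{k(m-k)}2+\frac{S_k^2}{m},\qquad \mu_-=m-1-\frac{k(m-k)}2+\frac{1-C_1^2\tau_k^2}{m}.$$
There are three cases.

If $k\ge3$ and $m\ge7$, then $k(m-k)/2\ge m-1$ and $C_1\tau_k\ge2C_1^2>1$. So $\mu_-<0<\mu_+$, and no eigenvalue is purely imaginary.

If $k=3$ and $m=6$, then $\beta=0$, $\mu_+\mu_-=7/9$ and $\lambda=8/3$.

If $k=2$, so that $m\ge4$, then $\mu_-=1+(1-4C_1^4)/m$ and $\beta=2C_1^2C_2/m$. Hence
$$1-\frac3m\le\mu_-\le1,\qquad m-2\le\mu_+\le\frac{(m-1)^2}{m},\qquad 0\le\beta<\frac2m.$$
Thus $\mu_+\mu_-\ge\frac12>\beta^2$, and $\nu\ne0$. Also $|\nu|\le\beta+(m-1)/\sqrt m$. For $m=4$ we have $\beta=0$ and $\frac32<\frac74=\lambda$. For $m\ge5$ we get $|\nu|<\lambda$ from $\frac1m\le(m-1)\big(\frac12-\frac1{\sqrt m}\big)$.
\end{proof}

\section{The Gluing Technique}\label{sec glue}

In this section we show that every long enough word is followed by a periodic solution. Only the $C^0$ estimates of Proposition \ref{piece} are needed.

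\begin{prop}\label{glue}
Let $\dl>0$ be small enough. There is a $K_0$ with the following property. For every $K\ge K_0$ and every word of $M=mK$ letters there are $h>0$ and pieces indexed by $k\in\zz/M$, the $k$-th with vertex $k\bmod m$ and with the $k$-th letter, such that:
\begin{enumerate}
\item $h=O(1/K)$, $\xi_k=O(\dl)$ and $\al_k^\pm=o(1)$;
\item there is a similarity $\Phi_k=\mathrm{id}+O(h)$ which maps the beginning of piece $k+1$ to the end of piece $k$;
\item $\Phi_1\circ\dots\circ\Phi_M=\mathrm{id}$.
\end{enumerate}
Consequently, the images of the pieces $k=1,\dots,M$ under $\Phi_1\circ\dots\circ\Phi_{k-1}$ form one period of a solution which is periodic up to relabeling and has $H=h$.
\end{prop}

Here and below the constants in $O(\cdot)$ do not depend on $\dl$, $K$ or the word, and $o(1)$ tends to $0$ as $K\to\infty$, uniformly in $k$ and in the word.

\begin{proof}
Let $R_0=1+\max_{0\le t\le4\pi}\|e^{t\cA}\|$ and take $\dl\le\dl_0/R_0$. The unknowns are $h$ and $(\al_k^-,J_k,\xi_k)_{k\in\zz/M}$. They range over the compact convex set $\mathcal D$ on which $J_k$ lies in the interval of the $k$-th letter and
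$$|\al_k^-|\le\frac1{16},\qquad |\xi_1|\le\dl,\qquad |\xi_k|\le R_0\dl,\qquad \Big|\frac{\Omega Kh}{2\pi}-1\Big|\le\sqrt\dl .$$
We take $K$ so large that $h\le\dl^2$ and Proposition \ref{piece} applies on $\mathcal D$.

The end of piece $k$ and the beginning of piece $k+1$ are on the same side. We measure their mismatch by the continuous functions
\begin{align*}
G_k^+&=(y_k^+-y_{k+1}^-)+\tfrac12(\tan\varphi_k^+-\tan\varphi_{k+1}^-),\\
G_{k+1}^-&=(y_k^+-y_{k+1}^-)-\tfrac12(\tan\varphi_k^+-\tan\varphi_{k+1}^-),\\
f_k&=h^{-1}\big[\Pi(\ct_k^{\,+})-\Pi(\ct_{k+1}^{\,-})+(\xi_{k+1}-\xi_k,0)\big].
\end{align*}
In the last line the subscript of $\ct$ is the number of the piece. By Proposition \ref{piece} and \eqref{eps},
\begin{align}
G_k^\pm&=\tan\al_k^\pm+o(1),\label{G}\\
f_k&=w_k(\xi_k)+O\big(|\al_k^+|+|\al_{k+1}^-|+|\xi_{k+1}-\xi_k|\big)+o(1).\label{f}
\end{align}
We shall solve
\begin{equation}\label{system}
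G_k^\pm=0,\qquad \xi_{k+1}-\xi_k=hf_k^Y,\qquad h\sum_kf_k^{\rr}=2\pi.
\end{equation}

The error in \eqref{f} is not small on all of $\mathcal D$, so we truncate it. Let $r_k$ be the point nearest to $f_k-w_k(\xi_k)$ in the closed ball of radius $\dl^2$ about $0\in Y\times\rr$. Define
$$\eta_1=\xi_1,\qquad \eta_{k+1}=\eta_k+h\big(w_k^Y(\eta_k)+r_k^Y\big),\qquad 1\le k\le M.$$
As long as $|\eta_k|\le R_0\dl$, Lemma \ref{ring} gives $\eta_{k+m}=\eta_k+h(\Omega\cA\eta_k+O(\dl^2))$. Since $Kh$ is bounded, it follows that
$$\eta_{\nu m+1}=e^{\nu h\Omega\cA}\xi_1+O(\dl^2),\qquad 0\le\nu\le K.$$
So $|\eta_k|\le(R_0-1)\dl+O(\dl^2)$. For small $\dl$ the bound $R_0\dl$ is therefore never reached, and
\begin{equation}\label{return}
\eta_{M+1}=e^{2\pi\cA}\xi_1+O(\dl^{3/2}).
\end{equation}

Let $\varsigma_k=\pm1$ be the sign of $\al_k^+$ at the right end of the interval of $J_k$, see \eqref{ends}. Write $[\,\cdot\,]$ for the nearest point in the interval allowed for the variable in question. Consider the continuous map
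\begin{gather*}
\al_k^-\mapsto[\al_k^--G_k^-],\qquad J_k\mapsto[J_k-\varsigma_kG_k^+],\qquad \xi_k\mapsto\eta_k\quad(2\le k\le M),\\
\xi_1\mapsto\xi_1-(e^{2\pi\cA}-1)^{-1}(\eta_{M+1}-\xi_1),\qquad
h\mapsto\frac{2\pi}{\sum_k\big(w_k^{\rr}(\xi_k)+r_k^{\rr}\big)}.
\end{gather*}
By \eqref{return}, the new $\xi_1$ is $O(\dl^{3/2})$. By Lemma \ref{ring}, the new $h$ is $\frac{2\pi}{\Omega K}(1+O(\dl))$. Thus for small $\dl$ the map sends $\mathcal D$ to itself, and it has a fixed point by Brouwer's theorem.

Consider this fixed point. If $G_k^-\ne0$, then $\al_k^-$ is an end of its interval and $-G_k^-$ points outwards. This contradicts \eqref{G} for large $K$. In the same way \eqref{ends} and \eqref{G} give $G_k^+=0$. Hence $\al_k^\pm=o(1)$. Also $\xi_k=\eta_k$ and $\eta_{M+1}=\xi_1$, so $\xi_{k+1}-\xi_k=O(h)$ for all $k\in\zz/M$. Now \eqref{f} shows that $f_k-w_k(\xi_k)=o(1)$. For large $K$ the truncation is therefore inactive, and \eqref{system} holds. This also proves (1).

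By \eqref{system}, the end of piece $k$ and the beginning of piece $k+1$ have the same $y$, the same $\varphi$ and the same $\Pi^Y(\ct)$. Both have $H=h$. In these coordinates $H/\varrho$ extends smoothly and positively to $\varrho=0$, so $H$ is strictly increasing in $\varrho$ for small $\varrho$. Hence they have the same $\varrho$. This gives the similarity $\Phi_k$, which is $\mathrm{id}+O(h)$ by Proposition \ref{piece}(2). Its angle of rotation is $hf_k^{\rr}$.

Equation \eqref{vortex} is autonomous and of first order, so the images of the pieces, with time rescaled, join into a solution. Up to a permutation of the positive vortices, its final configuration is the image of the initial one under $\Phi=\Phi_1\circ\dots\circ\Phi_M$. Since $I>0$ is conserved, $\Phi$ is an isometry. Its angle of rotation is $2\pi$ by \eqref{system}, and it fixes $z_*$. So $\Phi=\mathrm{id}$.
\end{proof}

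\section{Proof of Theorem \ref{thm 1}}\label{sec thm 1}

It remains to compute the braids of these solutions. Paths are composed from left to right.

Fix a small $\ep_0>0$ and write $\om^x=e^{-2\pi ix/m}$ for real $x$. Let $b_j$ be the configuration with positive points at the vertices of $\ch$ and at $\om^{j+1/2}$, and with the negative point at $(1-\ep_0)\om^{j+1/2}$. Let $\mathcal G$ be the fundamental group, based at $b_0$, of the space of configurations of one negative point and $n$ unlabeled positive points. It is the subgroup of $B_N$ whose permutations fix the negative strand.

In $b_0$ the active points are $z_0$, $z_a=\om^{1/2}$ and $z_b=\ch_1$. We define three paths from $b_0$ to $b_1$ in which only these points move, all inside $D_1$.
\begin{itemize}
\item In $\gamma_0$ we let $z_a=\om^{(1+t)/2}$, $z_b=\om^{1+t/2}$ and $z_0=(1-\ep_0)((1-t)z_a+tz_b)$, for $0\le t\le1$.
\item In $\gamma_\pm$ the dipole $(z_0,z_a)$ turns rigidly about the origin through the angle $-2\pi/m$. Meanwhile $z_b$ steps radially aside to let it pass, and returns. It steps outwards in $\gamma_+$ and inwards in $\gamma_-$.
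\end{itemize}
Following $\gamma_\iota$ by the rigid rotation of the plane through $2\pi/m$, we obtain an element $g_\iota\in\mathcal G$. Let $\Lambda\in\mathcal G$ be the counterclockwise full twist of the three active points inside $D_1$.

The following remark will be used twice. A triple $(z_0,z_a,z_b)$ in the plane is determined by $z_0$, by $d\ne0$ and by its shape $(p+q)/d\in\cc\setminus\{\pm1\}$. Collinear shapes form the three intervals of $\rr\setminus\{\pm1\}$, according to which point is in the middle. The configuration spaces of a disc and of the plane are homotopy equivalent. Hence two paths of the triple in $D_1$, with the same ends and the same sequence of crossings of these intervals, differ by a power of $\Lambda$. The exponent is the difference of the increments of $\arg d$, divided by $2\pi$.

The path $\gamma_0$ has no collinear moment. Each of $\gamma_\pm$ has exactly one, with $z_a$ in the middle for $\gamma_+$ and $z_0$ in the middle for $\gamma_-$. These are the three patterns of Theorem \ref{thm 3}(2).

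\begin{lm}\label{word}
There are integers $l_0,l_+,l_-$ such that, for small $\dl$ and large $K$, the solution of Proposition \ref{glue} with letters $(\iota_k,l_k)$ has the braid type of
$$\prod_{k=1}^M\Lambda^{\,l_k+l_{\iota_k}}\,g_{\iota_k}.$$
Here $l_{\iota_k}$ denotes the one of these three integers which corresponds to $\iota_k$.
\end{lm}

\begin{proof}
Join the end of piece $k$ to the beginning of piece $k+1$ by a short path of similar configurations. The loop so obtained and the periodic solution differ by the action of a loop of similarities. So their braids differ by a power of $\Delta^2$.

At each junction the vertices are close to $\ch$, and the dipole is close to the midpoint of a side $j$ and almost perpendicular to it, with its positive member on the left. The errors are $O(\dl)+o(1)$, and such configurations form a contractible set. Move within this set to the exactly symmetric position. Then slide the dipole along the perpendicular bisector of the side to the position $b_j$, adjusting its size. This turns each piece into a path from some $b_{j-1}$ to $b_j$, and the added arcs cancel at the junctions.

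By Proposition \ref{piece}(3), only the active triple in $D_j$ contributes to the class of this path. No collinear moment has been added. After a rotation to the vertex $1$, the path is therefore homotopic to $\Lambda^r\gamma_\iota$ for some $r$. Since $\al^\pm=o(1)$, we have
$$\vartheta(J)=2\pi l-2\pi/m+O(\dl)+o(1).$$
Up to errors of the same size, the increment of $\arg d$ along the added arcs depends only on $\iota$. So the integer $r-l$ depends only on $\iota$. Finally, inserting a rigid rotation through $2\pi/m$ after each of the $M$ paths multiplies the braid by $\Delta^{2K}$.
\end{proof}

\begin{lm}\label{relations}
The following holds in $\mathcal G$.
\begin{enumerate}
\item $g_0^{\,n}=\Delta^2$.
\item $g_-\,g_+^{\,m-1}=\Lambda^{-1}\Delta^2$.
\item $g_0$, $g_+$ and $\Lambda$ generate $\mathcal G$.
\end{enumerate}
\end{lm}

\begin{proof}
(1). In $g_0$ the negative point stays in the open unit disc. The $n$ positive points stay on the unit circle, and each advances by one place counterclockwise. So $g_0^{\,n}$ is the full twist.

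(2). The appended rotations contribute $\Delta^2$. What remains is the loop in which the dipole turns once clockwise about the origin, while $z_b$ gives way inwards and the other vertices give way outwards. It is homotopic to the following loop. First push $z_b$ radially to the origin, and the other vertices radially out of the unit disc. Then turn the dipole once clockwise about the origin. Then undo the push. The middle part is a clockwise full twist of the active triple. During the push the convex hull of the triple meets no other point. So the loop is $\Lambda^{-1}$.

(3). Let $\sigma$ be the counterclockwise half twist of $z_a$ and $z_b$ along the segment joining them. In $\sigma$ the line through these two points sweeps over $z_0$ exactly once. Since $z_0$ is on the right of the segment, $z_a$ is then in the middle. So $\sigma\gamma_0$ and $\gamma_+$ have the same ends and the same crossing, and $g_+=\Lambda^r\sigma g_0$ for some $r$.

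Now $\mathcal G$ is the braid group of $n$ points in an annulus. This group is generated by the rotation by one place and the half twists of neighbouring points, see \cite{KP02}. The rotation is $g_0$, and the half twists are the conjugates of $\sigma$ by its powers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm 1}]
The condition on the permutation is necessary, because the negative vortex must return to its own place. Conversely, a braid whose permutation has a fixed point is conjugate in $B_N$ to an element of $\mathcal G$.

Letters $(0,l)$ exist for all $l$, and letters of types $+$ and $-$ exist. The integers of Lemma \ref{word} are determined by the symmetric picture alone, and not by the set of letters. So we can choose five letters whose elements in that lemma are
$$g_0,\qquad \Lambda g_0,\qquad \Lambda^{-1}g_0,\qquad \Lambda^{k_+}g_+,\qquad \Lambda^{k_-}g_-$$
for some integers $k_\pm$. Let $\mathcal S$ be the semigroup which they generate in $\mathcal G/\langle\Delta^2\rangle$.

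By Lemma \ref{relations}(1), $\mathcal S$ contains $1$ and $g_0^{-1}=g_0^{\,n-1}$. Hence it contains $\Lambda$ and $\Lambda^{-1}$, and then $g_+$ and $g_-$. Since $m\ge2$, Lemma \ref{relations}(2) gives
$$g_+^{-1}=\Lambda\,g_-\,g_+^{\,m-2}\in\mathcal S.$$
By Lemma \ref{relations}(3), $\mathcal S$ is the whole group.

Thus any element of $\mathcal G/\langle\Delta^2\rangle$ is represented by a word in the five letters. Appending $g_0^{\,n}$ does not change the element, and increases the length by $n=m+1$. So the element is represented by words of length $mK$ for infinitely many $K$. For large $K$, Proposition \ref{glue} and Lemma \ref{word} give a solution with this braid type and with $0<H=O(1/K)$. Since $H$ is invariant under similarities, infinitely many of these solutions are distinct in the required sense.
\end{proof}

\section{Proof of Theorem \ref{thm 2}}

Let $\zeta=(z_2-z_0)/(z_1-z_0)\in\cc\setminus\{0,1\}$. By the invariance of \eqref{vortex} under similarities,
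$$\dot\zeta=|z_1-z_0|^{-2}\,V(\zeta)$$
for a smooth vector field $V$ on $\cc\setminus\{0,1\}$. Along a periodic solution, $\zeta$ is therefore constant or runs around a simple closed curve.

The map $\zeta$ identifies the pure braid group modulo $\Delta^2$ with $\pi_1(\cc\setminus\{0,1\})$. A simple closed curve in this surface is contractible, or is freely homotopic to a loop around one of $0,1,\infty$. These three loops correspond to the full twists of the three pairs of strands, each of which is conjugate to $\sigma_1^2$. This proves the first statement.

In $B_3/\langle\Delta^2\rangle=PSL_2(\zz)$ the powers of $\sigma_1$ have trace $\pm2$, while $\sigma_1^2\sigma_2^{-2}$ has trace $\pm6$. This proves the second. \qed

\section{The Three-Vortex Problem}

Here we prove Theorem \ref{thm 3}. Consider a solution of \eqref{three} with $|p||q|=|d|$, and put
$$r=|d|,\qquad B=|q|^2-|p|^2,\qquad g(r)=r^2-2r+2J.$$
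Then $r^2=J^2+A^2$ and $|p|^2+|q|^2=r^2+2J$. Hence
\begin{equation}\label{B}
(|q|-|p|)^2=g(r),\qquad B^2=(r^2+2J)^2-4r^2.
\end{equation}
Write \eqref{three} as $\dot p=i(1/\bar q-1/\bar d)$, $\dot q=i(1/\bar p+1/\bar d)$. A direct computation gives $\dot J=0$ and
\begin{equation}\label{AB}
\dot A=-\frac{B}{r^2},\qquad \dot B=-\frac{2A(r^2+2J-2)}{r^2},\qquad \frac{d}{ds}\arg d=\frac{J(r^2+2J)}{r^4}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm 3}]
We prescribe $|p|$, $|q|$ and $p\bar q$ at $s=0$, and fix the orientation by $d(0)>0$.

Let $J\in\cJ_\pm$. Then $g>0$ on $[\,|J|,\infty)$. For $J>\frac12$ this is because $g$ has no real zero. For $J<-4$ it follows from $g(|J|)=J^2+4J>0$. Take
$$p\bar q=J,\qquad |q|-|p|=\sqrt{g(|J|)}\qquad\text{at } s=0,$$
so that $|d|=|J|=|p||q|$. By \eqref{B}, $B$ stays positive, and $A$ is strictly decreasing with $\dot A<0$. At its zero $s=0$, the vectors $p$ and $q$ have the same direction if $J>0$ and opposite directions if $J<0$. As $|p|<|q|$, this gives (2) in these cases.

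Let $J\in\cJ_0$. The largest zero of $g$ is $r_+=1+\sqrt{1-2J}$, and $r_+>|J|$. Put $A_+=(r_+^2-J^2)^{1/2}$ and take
$$p\bar q=J+iA_+,\qquad |p|=|q|\qquad\text{at } s=0,$$
so that $|d|=r_+=|p||q|$. Then $B(0)=0$ and $\dot B(0)<0$, because $r_+^2+2J-2=2r_+-2>0$. So $A$ has a strict local minimum at $s=0$. Since $g>0$ for $r>r_+$, $B$ has the sign of $-s$ for all $s\neq0$, and $A$ increases with $|s|$. This gives (2).

In all cases the initial values are continuous in $J$. The quantity $r$ is bounded below, and hence so is $\min(|p|,|q|)^2\ge r^2/(r^2+2J)$. So the solution is global.

By \eqref{B} and \eqref{AB}, $|\dot A|$ is bounded below for $|s|\ge1$ and tends to $1$. Thus $r/|s|\to1$, locally uniformly in $J$. From $|p||q|=r$ and $|p|^2+|q|^2=r^2+2J$, the shorter of $p,q$ has length tending to $1$, and the longer has length asymptotic to $|s|$. By the sign of $B$, they are $u$ and $v$ respectively. Now \eqref{three} gives
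$$\dot u=O(s^{-2}),\qquad \dot v=i/\bar u+O(|s|^{-1}).$$
So $u$ has limits of modulus one, which we call $ie^\pm$, and $\dot v\to-e^\pm$. This proves (1).

The angular velocity in \eqref{AB} is $O(s^{-2})$, locally uniformly in $J$. So $\Theta$ is finite and continuous. Using $A$ as the variable of integration,
$$\Theta(J)=2J\int_{A_*}^\infty\frac{r^2+2J}{r^2\,|B|}\,dA,$$
where $A_*=A_+$ on $\cJ_0$ and $A_*=0$ on $\cJ_\pm$. The integrand is positive. For $J=\frac12$ we have $|B|=|A^2-\frac34|$, and $A_+\to\sqrt3/2$ as $J\nearrow\frac12$. For $J=-4$ we have $|B|=|A|\sqrt{A^2+12}$, and $A_+\to0$ as $J\searrow-4$. In each of the four one-sided limits the limiting integral diverges, so (3) follows from Fatou's lemma.
\end{proof}

\end{document}
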